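# Continuous-Time Histories: Uniqueness of the Representation and External Poincaré Covariance

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the continuous factor representations of the history algebra in which the time-averaged energies of an oscillator or a free field exist for all measurable smearing functions. We assume neither a vacuum, nor positivity of the energy, nor a tensor product structure. The representations are labelled by an occupation density, and the only irreducible one is the Fock representation. The action operator exists exactly when this density is constant in time.

We then treat the external Poincaré covariance of history quantum field theory. We ask for a single scalar field, with momenta, Hamiltonians and action operators for every foliation, all on one Hilbert space. Such a theory exists if and only if the mass $m$ is positive. For each foliation it is fixed, up to quasi-equivalence, by one number $v\ge 1/(2m)$. Its energy is necessarily unbounded below. We construct it explicitly, with mutually commuting momenta and a unique invariant vacuum.

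## 1 Introduction

In the History Projection Operator (HPO) form of the consistent histories theory, a proposition about a whole history is a projector. For continuous time, the space on which these projectors act is obtained by representing the history algebra [1]

$$[x_t,x_{t'}]=[p_t,p_{t'}]=0,\qquad [x_t,p_{t'}]=i\delta(t-t').$$

We set $\hbar=1$. This algebra has infinitely many inequivalent representations, so a selection principle is needed. Three points explain the present work.

1. Isham, Linden, Savvidou and Schreckenberg [2] found a Fock representation in which the time-averaged oscillator energy $H(\chi)=\int\chi(t)H_t\,dt$ exists for every measurable $\chi$. On this space Savvidou [3] constructed the Liouville operator $V$ and the action operator $S_\kappa=V-H(\kappa)$. Further representations were constructed by Anastopoulos [4]. It is stated in [3,5], by analogy with a theorem of Araki [6], that the existence of the energy selects the representation uniquely. What is proved there is existence.

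2. The uniqueness theorems known to us assume more than this principle supplies. Those of Araki [6] and Segal [7] start from an invariant vacuum. Chaiken [8] requires a number operator that is bounded below, and shows that uniqueness fails otherwise. Results based on unitary dynamics, such as [9], compare Fock representations with one another. Ultralocal field theory [10] starts from a vacuum that factorises.

3. For a relativistic field, [3] asks for a scalar $\phi(X)$ and a covariant family of momenta $\pi_n(X)$, one for each unit timelike vector $n$. It leaves open whether these exist, and what $[\pi_n,\pi_{n'}]$ should be. Later work changed the question. In [5] the field itself depends on $n$. In [11,12] the vector $n$ becomes a quantum variable.

We prove the uniqueness statement of point 1 as part of a full classification (Theorem 1). We then use the classification to answer the question of point 3 in its original form (Theorem 3).

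Section 2 fixes the setting and Section 3 contains the classification. Section 4 deals with the action operator, including its general smeared form, and Section 5 with the relativistic field.

## 2 The History Space

### 2.1 The History Group

Let $K$ be a separable complex Hilbert space, and let $\omega\ge0$ be an injective self-adjoint operator on it. For the oscillator of unit mass, $K=\mathbb C$ and $\omega$ is the frequency. For the scalar field, $K=L^2(\mathbb R^3)$ and $\omega=(-\Delta+m^2)^{1/2}$, with $m\ge 0$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\mathfrak h=L^2(\mathbb R;K)$. The inner product is antilinear in its first argument.

Fix any $r\ge0$, and let $K_r$ be the domain of $\omega^r$ with the norm $\|(1+\omega)^r\cdot\|_K$. The test function space is the Hilbert space

$$\mathcal L=L^2(\mathbb R;K_r).$$

For the oscillator this is $L^2(\mathbb R)$, the choice made in [2,3]. For the field, $r$ allows any finite degree of spatial smoothness.

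A *representation* is a strongly continuous map $W$ from $\mathcal L$ to the unitaries of a separable Hilbert space $\mathcal V$, such that

$$W(F)W(G)=e^{-\frac i2\operatorname{Im}\langle F,G\rangle}\,W(F+G).$$

For real $f,g$, the smeared position and momentum are given by

$$e^{i(x_f+p_g)}=W(\omega^{-1/2}f+i\omega^{1/2}g).\tag{2.1}$$

Let $\mathcal M$ be the von Neumann algebra generated by the $W(F)$. Let $\mathcal M(E)$ be the subalgebra generated by those with $F$ supported in the set of times $E$. We call $W$ a *factor representation* if $\mathcal M$ has trivial centre. Irreducible representations are a special case.

### 2.2 The Hamiltonian Algebra

The integrated commutation relations of the time-averaged energy are [2,3]

$$e^{iH(\chi)}W(F)e^{-iH(\chi)}=W(e^{i\chi\omega}F),\qquad (e^{i\chi\omega}F)(t)=e^{i\chi(t)\omega}F(t).$$

We shall use only the following consequence of the existence of these operators.

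**(H)** *For every measurable $\chi:\mathbb R\to\mathbb R$ there is an automorphism $\alpha_\chi$ of $\mathcal M$ with $\alpha_\chi(W(F))=W(e^{i\chi\omega}F)$.*

No continuity in $\chi$ is assumed. For the oscillator it suffices to assume (H) for bounded $\chi$, since only $\chi$ modulo $2\pi/\omega$ matters.

### 2.3 The Quasi-free Representations

A *density* is a family $\rho_t=(1+\omega)^{2r}R_t$, where $t\mapsto R_t$ is a measurable, essentially bounded family of positive operators on $K$ that commute with every $e^{is\omega}$. We regard $\rho$ as an operator on $\mathfrak h$, and put

$$\Phi_\rho(F)=\exp\Big(-\tfrac14\|F\|^2-\tfrac12\|\rho^{1/2}F\|^2\Big).$$

Let $W_0$ denote Fock Weyl operators, and let a bar denote passage to the conjugate Hilbert space. On the Fock space over the direct sum of $\mathfrak h$ and the conjugate of $(\ker\rho)^\perp$, set

$$W_\rho(F)=W_0\Big((1+\rho)^{1/2}F\oplus\overline{\rho^{1/2}F}\Big).$$

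We use the following standard facts about this construction of Araki and Woods [13].

- $W_\rho$ is a factor representation.
- The Fock vacuum is cyclic for it, and has expectation values $\Phi_\rho$.
- $W_\rho$ is irreducible only for $\rho=0$, when it is the Fock representation.

In $W_\rho$ the energies exist as the self-adjoint operators

$$H(\chi)=d\Gamma(\chi\omega\oplus-\overline{\chi\omega}),\tag{2.2}$$

and they annihilate the vacuum.

## 3 The Selection of the Representation

### 3.1 Introduction

**Theorem 1.** *Let $W$ be a factor representation.*

*(a) Condition (H) holds if and only if $W$ is quasi-equivalent to $W_\rho$ for some density $\rho$. This density is unique, and $\Phi_\rho$ defines the only normal state of $\mathcal M$ that is invariant under all the $\alpha_\chi$.*

*(b) If (H) holds and $W$ is irreducible, then $W$ is unitarily equivalent to the Fock representation.*

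*(c) If (H) holds and $\rho\neq0$, then no self-adjoint operator that is bounded below implements the group $\alpha_s$ of constant smearing functions $\chi=s$.*

The "if" in (a) follows from (2.2). For the converse, we first produce a vacuum for each short time interval. We then show that it is Gaussian, and finally join the intervals together.

Several ingredients are familiar. Lemma 1 is the usual central sequence argument. The fixed vector in Lemma 2 comes from the usual convex hull argument for small subgroups; see [14] for the representation theory of groups of measurable functions. The passage from independence to Gaussian form is in the spirit of Kac's theorem, of which Lindsay [15] gave a version for the canonical commutation relations. Here the invariant state and the independence are both derived.

### 3.2 The Asymptotic Weyl Operators

**Lemma 1.** *Let $W$ be a factor representation. Suppose that $\operatorname{Im}\langle F_j,G\rangle\to0$ for all $G$ in a dense subset of $\mathcal L$. Then, for all normal states $\psi,\psi'$ and all $A\in\mathcal M$,*

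$$\psi(AW(F_j))-\psi(A)\,\psi'(W(F_j))\to0.$$

*Proof.* By the Weyl relations, any $\sigma$-weak cluster point of $W(F_j)$ commutes with these $W(G)$. They generate $\mathcal M$, so the cluster point is a scalar. The expression therefore tends to zero along every subnet on which $W(F_j)$ converges. Compactness of the unit ball finishes the proof. ∎

We shall use two sequences:

$$F^{(j)}(t)=e^{ijt\omega}F(t),\qquad\text{and}\qquad \epsilon_jF,\quad \epsilon_j(t)=\operatorname{sign}\sin(jt).$$

Both tend to zero weakly in $\mathcal L$. For the second, this holds because $\epsilon_j\to0$ in the weak* topology of $L^\infty$.

For the first, realise $\omega$ as multiplication by a function $\omega(y)>0$ on a space $L^2(Y)$. The inner product of $F^{(j)}$ with a fixed vector is then

$$\int dy\int dt\,e^{ijt\omega(y)}w(t,y),$$

with $w$ integrable. This tends to zero by the Riemann–Lebesgue lemma and dominated convergence.

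### 3.3 The Existence of Local Vacua

From here to the end of Section 3.6, $W$ is a factor representation satisfying (H). Fix a probability measure $\nu$ on $\mathbb R$ equivalent to Lebesgue measure.

**Lemma 2.** *There is $\delta>0$ with the following property. For every interval $E$ with $\nu(E)<\delta$, some normal state is invariant under all $\alpha_\chi$ with $\chi$ supported in $E$.*

*Proof.* The measurable real functions, modulo null sets, form a complete metric group under

$$d(\chi,\chi')=\int\min(1,|\chi-\chi'|)\,d\nu .$$

By dominated convergence, $\chi\mapsto e^{i\chi\omega}F$ is continuous into $\mathcal L$. Fix a normal state $\psi$. Then $\chi\mapsto\psi(\alpha_\chi(A))$ is continuous for every finite linear combination $A$ of Weyl operators.

By Kaplansky's density theorem, such $A$ with $\|A\|\le1$ compute the norm of any normal functional. Hence $\chi\mapsto\|\psi\circ\alpha_\chi-\psi'\|$ is lower semicontinuous for each $\psi'\in\mathcal M_*$.

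The predual $\mathcal M_*$ is separable. Take a dense sequence $\psi_k$ in it. The closed sets

$$\{\chi:\|\psi\circ\alpha_\chi-\psi_k\|\le\tfrac18\}$$

cover the group. By Baire's theorem, one of them contains a ball, with centre $\chi_0$ and radius $\delta$, say. For $d(\chi,0)<\delta$ we obtain

$$\|\psi\circ\alpha_\chi-\psi\|=\|\psi\circ\alpha_{\chi+\chi_0}-\psi\circ\alpha_{\chi_0}\|\le\tfrac14 .$$

If $\nu(E)<\delta$, this estimate holds on the entire subgroup of functions supported in $E$.

Now put $\mathcal M$ in standard form [16]. Each normal state $\psi$ then has a canonical unit vector $\xi_\psi$, and $\|\xi_\psi-\xi_{\psi'}\|^2\le\|\psi-\psi'\|$. The automorphism group is implemented by a unitary representation that permutes these vectors accordingly.

The orbit of $\xi_\psi$ under our subgroup lies within distance $\frac12$ of $\xi_\psi$. Its closed convex hull is therefore an invariant set that excludes $0$. The unique vector of least norm in this hull is fixed, and after normalisation it gives the required state. ∎

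### 3.4 The Gaussian Form of a Local Vacuum

**Lemma 3.** *Let $\psi$ be a normal state that is invariant under all $\alpha_\chi$ with $\chi$ supported in $E$. Then $\psi$ is a product state for $\mathcal M(E)$ and $\mathcal M(E^c)$. Moreover, there is a density $\rho$ such that $\psi(W(F))=\Phi_\rho(F)$ for all $F$ supported in $E$.*

*Proof.* Put $\Phi(F)=\psi(W(F))$.

*Independence.* Let $A\subset E$ be measurable. Suppose that $F$ is supported in $A$ and that $G$ vanishes on $A$. Invariance under $\chi(t)=jt\,1_A(t)$ gives

$$\Phi(F+G)=\psi(W(G)W(F^{(j)})),\qquad \Phi(F)=\psi(W(F^{(j)})).$$

By Lemma 1,

$$\Phi(F+G)=\Phi(F)\Phi(G).\tag{3.1}$$

Taking $A=E$ proves the product property. In the rest of the proof, all test functions are supported in $E$.

*The logarithm.* Any $F$ is a finite sum of disjointly supported pieces of arbitrarily small norm. Since $\Phi$ is continuous and $\Phi(0)=1$, Eq. (3.1) shows that $\Phi$ has no zeros. Its domain is a vector space, so $\Phi=e^L$ for a unique continuous $L$ with $L(0)=0$.

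By uniqueness, $L(-F)=\overline{L(F)}$, and $L$ has the same invariance as $\Phi$. Applying (3.1) to $sF$ and $sG$, with $0\le s\le1$, shows that $L$ is additive on disjointly supported functions.

Thus $A\mapsto L(1_AF)$ is a complex measure that vanishes on null sets, so it has an integrable density. Split $E$ according to the sign of $\epsilon_j$ and use $\epsilon_j\to0$. This gives

$$L(G+\epsilon_jF)\to\tfrac12L(G+F)+\tfrac12L(G-F),\qquad L(\epsilon_jF)\to\operatorname{Re}L(F).$$

On the other hand, Lemma 1 and the Weyl relations give $\Phi(G+\epsilon_jF)-\Phi(G)\Phi(\epsilon_jF)\to0$. Hence

$$\tfrac12L(G+F)+\tfrac12L(G-F)=L(G)+\operatorname{Re}L(F).\tag{3.2}$$

No multiple of $2\pi i$ can appear here, because both sides are continuous in $F$ and agree at $F=0$.

*The linear part.* The imaginary part of (3.2) is Jensen's equation, so $\operatorname{Im}L$ is a continuous real-linear functional. It is invariant, and therefore

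$$\operatorname{Im}L(F)=\operatorname{Im}L(F^{(j)})\to0 .$$

So $L$ is real.

*The quadratic part.* The real part of (3.2) is the parallelogram law for the continuous function $q=-L\ge0$. Hence $q(F)=\operatorname{Re}\langle F,CF\rangle_{\mathcal L}$, with $C$ bounded, symmetric and real-linear.

Invariance under $\chi=s1_E$ shows that $C$ commutes with $e^{is\omega}$, and so do its linear and antilinear parts. An antilinear operator that commutes with $e^{is\omega}$ intertwines $\omega$ with $-\omega$. Since $\omega$ is positive and injective, that operator vanishes. Thus $C$ is complex-linear.

Additivity on disjoint supports shows that $C$ commutes with every $1_A$. It is therefore a direct integral of operators $C_t$, almost all of which commute with the group $e^{is\omega}$.

Finally, the generator of $s\mapsto W(sF)$ has variance $2q(F)$ in the state $\psi$. The uncertainty relation thus reads

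$$|\operatorname{Im}\langle F,G\rangle|^2\le16\,q(F)q(G).$$

With $G=iF$ it gives $q(F)\ge\frac14\|F\|^2$. The positive form $2q(F)-\frac12\|F\|^2$ now defines the required density on $E$. ∎

### 3.5 The Global Vacuum

We can now prove Theorem 1(a). Divide $\mathbb R$ into finitely many intervals $E_1,\dots,E_N$, each with $\nu(E_k)<\delta$. Let $\psi_k$ be the state given by Lemma 2 for $E_k$.

The GNS representation of $\psi_k$ is normal. It is also faithful, because $\mathcal M$ is a factor. By Lemma 3 it is a tensor product, so multiplication extends to an isomorphism

$$\mathcal M(E_k)\,\bar\otimes\,\mathcal M(E_k^c)\cong\mathcal M .$$

Any two normal states of the two subalgebras therefore combine into a normal product state of $\mathcal M$.

Start with any normal state $\varphi_0$, and define successively

$$\varphi_k=\psi_k|_{\mathcal M(E_k)}\otimes\varphi_{k-1}|_{\mathcal M(E_k^c)} .$$

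Then

$$\varphi_N(W(F))=\prod_k\psi_k(W(1_{E_k}F))=\Phi_\rho(F),$$

where $\rho$ is assembled from the $N$ densities of Lemma 3. Write $\psi_\rho=\varphi_N$. Its GNS representation is $W_\rho$, and it is faithful and normal on $\mathcal M$. This is the asserted quasi-equivalence.

Lemma 1, with $A=1$ and $\psi'=\psi_\rho$, now gives

$$W(F^{(j)})\to\Phi_\rho(F)\,1\qquad\sigma\text{-weakly}.\tag{3.3}$$

So $\rho$ is determined by $W$. Evaluating (3.3) in any invariant normal state shows that this state equals $\psi_\rho$. ∎

### 3.6 Irreducibility and Positivity

*Proof of Theorem 1(b).* Here $\mathcal M$ is the algebra of all bounded operators. So $\psi_\rho$ has a density matrix, and each $\alpha_\chi$ is implemented by a unitary $U_\chi$ that commutes with it. Take an eigenspace of the density matrix with nonzero eigenvalue, and let $d$ be its dimension.

We have $U_\chi U_{\chi'}=c(\chi,\chi')U_{\chi'}U_\chi$, with a scalar $c$ that is multiplicative in each argument. Taking determinants on the eigenspace gives $c^d=1$. Therefore

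$$c(\chi,\chi')=c(\chi/d,\chi')^d=1.$$

The $U_\chi$ thus commute, and they have a common eigenvector in that eigenspace. Its vector state is invariant, so it equals $\psi_\rho$ by (a). Since $W$ is irreducible, this vector is cyclic, and $W$ is unitarily equivalent to $W_\rho$. Irreducibility then forces $\rho=0$. ∎

*Proof of Theorem 1(c).* Suppose that $H\ge0$ implements $\alpha_s$. Choose a unit vector $\Psi$ with spectral support in some interval $[0,a]$. For every $F$, the function

$$s\mapsto\langle\Psi,W(F)^*e^{isH}W(F)e^{-isH}\Psi\rangle$$

contains only frequencies in $[-a,\infty)$.

Replace $F$ by $F^{(j)}$ and let $j\to\infty$. By (3.3) and the Weyl relations, these functions converge boundedly and pointwise to

$$\Phi_\rho(F)^2\exp\Big(\tfrac12\langle F,(1+\rho)e^{is\omega}F\rangle+\tfrac12\langle F,\rho\, e^{-is\omega}F\rangle\Big).$$

The limit must also contain only frequencies in $[-a,\infty)$. But it is the characteristic function of a compound Poisson distribution. If $\rho^{1/2}F\ne0$, this distribution has negative jumps, and its support is unbounded below. This is a contradiction. ∎

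### 3.7 The Role of the Smearing Functions

One cannot restrict (H) to smearing functions that are constant or of compact support. For the oscillator, choose unit vectors $e_k\in L^2([k,k+1])$, $k\in\mathbb Z$. Form the infinite tensor product of the Fock spaces over these intervals, with reference vectors $b^\dagger(e_k)|0\rangle$. This is a product representation of the kind considered in [8].

It is irreducible. It is also continuous, since $\langle b^\dagger(F)b(F)\rangle\le\|F\|^2$ in the reference state. A compactly supported $\chi$ acts on only finitely many factors, and a constant $\chi$ multiplies each reference vector by a phase. So both kinds are implemented.

However, the projector onto the vacuum of the $k$-th interval tends strongly to $0$ as $k\to\infty$. In Fock space it tends to $1$. The representation is therefore not Fock.

## 4 The Action Operator

### 4.1 The Liouville and Action Operators

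The Liouville operator $V=\int p_t\dot x_t\,dt$ should generate the shifts $F\mapsto F(\cdot-s)$. For locally integrable $\kappa$, the action operator $S_\kappa=V-H(\kappa)$ should generate

$$(\Sigma_sF)(t)=\exp\Big(-i\omega\int_{t-s}^t\kappa(t')\,dt'\Big)F(t-s).$$

A more general operator is also introduced in [3]:

$$S_{\lambda,\kappa}=\int\big(\lambda(t)\,p_t\dot x_t-\kappa(t)H_t\big)\,dt .$$

Its existence is proved there for $\lambda=1$. In discussing it, we take $\lambda$ and $\kappa$ smooth, with $\lambda$, $\dot\lambda$ and $\kappa$ bounded.

**Corollary 2.** *Let $W$ be a factor representation satisfying (H), with density $\rho$.*

*(a) The maps $\Sigma_s$ extend to automorphisms of $\mathcal M$ if and only if $\rho_t$ is almost everywhere independent of $t$. In that case $V$ and all the $S_\kappa$ exist as self-adjoint operators in $W_\rho$.*

*(b) For the oscillator, the transformations generated by $S_{\lambda,\kappa}$ do not all extend to automorphisms of $\mathcal M$ unless $\lambda$ is constant.*

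*Proof.* (a) The map $\Sigma_s$ is a shift followed by some $e^{i\chi\omega}$. By (H), it extends exactly when the shift does. A shift carries $\Phi_\rho$ to the state with the shifted density. By the uniqueness in Theorem 1, all shifts extend exactly when $\rho_t$ is constant.

In that case put $D=i\,d/dt$ and $\eta(t)=\int_0^t\kappa$. The required generators are

$$V=d\Gamma(D\oplus-\overline D),\qquad S_\kappa=e^{-iH(\eta)}\,V\,e^{iH(\eta)} .\tag{4.1}$$

(b) The defining expression gives

$$i[S_{\lambda,\kappa},x_t]=\lambda\dot x_t-\kappa p_t,\qquad i[S_{\lambda,\kappa},p_t]=\tfrac{d}{dt}(\lambda p_t)+\kappa\omega^2x_t .$$

By (2.1), the generator on test functions is

$$F\mapsto-\lambda\dot F-\tfrac12\dot\lambda F-\tfrac12\dot\lambda\bar F-i\kappa\omega F .$$

Its flow has the form

$$(T_sF)(t)=\dot\theta_s(t)^{1/2}M_s(t)F(\theta_s(t)).$$

Here $\theta_s$ is the flow of the vector field $-\lambda$, and $M_s(t)\in SL(2,\mathbb R)$ acts on $\mathbb C=\mathbb R^2$. The derivative of $M_s(t)$ at $s=0$ is $z\mapsto-\frac12\dot\lambda\bar z-i\kappa\omega z$.

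If $T_s$ extends to $\mathcal M$, then $\Phi_\rho\circ T_s$ defines a normal state. Both this state and $\Phi_\rho$ are unchanged by $F\mapsto\epsilon_jF$, so Lemma 1 shows that they are equal. This means that, for almost every $t$,

$$(1+2\rho_t)\,|M_s(t)z|^2=(1+2\rho_{\theta_s(t)})\,|z|^2\qquad\text{for all }z .$$

Since $\det M_s(t)=1$, the matrix $M_s(t)$ is a rotation, and by continuity this holds for all $t$. Its derivative at $s=0$ then has no antilinear part, so $\dot\lambda=0$. ∎

In summary, the factor representations of the oscillator that carry both the energies and the action operator form a single family, up to quasi-equivalence. It is labelled by a number $\rho\ge0$. Either irreducibility or positivity of the energy singles out $\rho=0$.

## 5 The Free Relativistic Field

### 5.1 The Question of External Covariance

We use the signature $(+,-,-,-)$, and let $n$ range over the future-pointing unit timelike vectors. In the frame of $n$ we have $t=n\cdot X$ and $L^2(\mathbb R^4)=L^2(\mathbb R;L^2(\mathbb R^3))$. The frequency operator is $\omega_n=K_n^{1/2}$, where $K_n$ is the Fourier multiplier

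$$K_n(k)=(n\cdot k)^2-k\cdot k+m^2 .$$

A *covariant history field* consists of the following data on one separable Hilbert space.

1. For each $n$, a factor representation $W_n$ with $\omega=\omega_n$ and some $r\ge0$, satisfying (H). As in (2.1), it defines $e^{i(\phi(f)+\pi_n(g))}$ for real Schwartz functions $f,g$ on spacetime. The field $\phi(f)$ is required to be independent of $n$.

2. A continuous unitary representation $U$ of the proper orthochronous Poincaré group such that, in exponentiated form,

$$U(a,\Lambda)\phi(X)U(a,\Lambda)^{-1}=\phi(\Lambda X+a),$$
$$U(a,\Lambda)\pi_n(X)U(a,\Lambda)^{-1}=\pi_{\Lambda n}(\Lambda X+a).$$

These are the transformation laws proposed in Chapter 6 of [3]. No vacuum is assumed.

**Theorem 3.** *A covariant history field exists if and only if $m>0$. More precisely:*

*(a) For any covariant history field there is a number $v$, with $2mv\ge1$, such that each $W_n$ is quasi-equivalent to the representation defined by the state*

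$$\big\langle e^{i(\phi(f)+\pi_n(g))}\big\rangle=\exp\Big(-\frac v2\big(\|f\|^2+\langle g,K_ng\rangle\big)\Big).\tag{5.1}$$

*No $W_n$ is irreducible, no Hamiltonian implementing its dynamics is bounded below, and $\pi_n\ne\pi_{n'}$ for $n\ne n'$.*

*(b) If $m>0$, every $v\ge1/(2m)$ occurs. It occurs in a theory with a unique Poincaré invariant vacuum, in which*

$$[\pi_n(X),\pi_{n'}(Y)]=0\qquad\text{for all }n,n'.$$

*This theory contains covariant self-adjoint operators $H_n(\chi)$, $V_n$ and $S_{n,\kappa}$ for every $n$.*

### 5.2 The Classification of Covariant Fields

*Proof of Theorem 3(a).* Fix $n$, and let $\rho$ be the density of $W_n$. Schwartz pairs $(f,g)$ give a dense subset of $\mathcal L$. So the translations, and the rotations that fix $n$, act as automorphisms of the algebra of $W_n$.

These automorphisms normalise the group of the $\alpha_\chi$, and hence preserve its unique invariant normal state. It follows that $\rho$ is independent of $t$ and is a function of the length of the spatial momentum. In this state,

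$$\big\langle e^{i(\phi(f)+\pi_n(g))}\big\rangle=\exp\Big(-\tfrac12\langle f,c_nf\rangle-\tfrac12\langle g,K_nc_ng\rangle\Big),\qquad c_n=\frac{1+2\rho}{2\omega_n}.$$

The function $c_n(k)$ is even and locally integrable. It is unchanged when $k$ is translated along $n$.

Let $f_j$ be the translate of $f$ by $ja$, for a fixed $a\ne0$. Then $\int f_jg\to0$ for every Schwartz function $g$, so Lemma 1 applies in each $W_n$. For any unit vector $\Psi$ it gives

$$\lim_{j\to\infty}\langle\Psi,e^{i\phi(f_j)}\Psi\rangle=\exp\big(-\tfrac12\langle f,c_nf\rangle\big).\tag{5.2}$$

The left side does not involve $n$. Any two of the functions $c_n$ therefore agree almost everywhere.

This common function is invariant under translation along every $n$, and these vectors span $\mathbb R^4$. So it is a constant $v$. This proves (5.1), and it gives

$$\rho=v\omega_n-\tfrac12 .\tag{5.3}$$

We have $\rho\ge0$, and the bottom of the spectrum of $\omega_n$ is $m$. Hence $2mv\ge1$, and in particular $m>0$.

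The density (5.3) is nonzero, so Theorem 1(b) and (c) exclude irreducibility and semibounded Hamiltonians. Finally, the argument leading to (5.2), applied to $\pi_n$, recovers $vK_n$ from the operators $\pi_n(g)$. Since $K_n$ determines $n$, different foliations have different momenta. ∎

### 5.3 The Construction of the Covariant Field

*Proof of Theorem 3(b).* Let $v\ge1/(2m)$, and define

$$B_n=\Big(2vK_n-\frac1{2v}\Big)^{1/2}.$$

This multiplier is real, even and positive almost everywhere. So $B_n$ maps real functions to real functions and has dense range.

Take the Fock space over $L^2(\mathbb R^4)\oplus L^2(\mathbb R^4)$, with vacuum $\Omega$. Let $U$ be the second quantisation of the scalar action of the Poincaré group on both summands. Set

$$e^{i(\phi(f)+\pi_n(g))}=W_0\Big(\Big(\sqrt{2v}\,f+\frac{i\,g}{\sqrt{2v}}\Big)\oplus B_ng\Big).\tag{5.4}$$

The second component is always real, so it contributes nothing to the symplectic form, even when two different foliations are involved. Hence

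$$[\phi(X),\phi(Y)]=0,\qquad[\phi(X),\pi_n(Y)]=i\delta^4(X-Y),\qquad[\pi_n(X),\pi_{n'}(Y)]=0 .$$

The field $\phi$ does not depend on $n$. The transformation laws hold because $B_{\Lambda n}(\Lambda k)=B_n(k)$. The one-particle translations have absolutely continuous spectrum, so the multiples of $\Omega$ are the only invariant vectors.

Formula (5.4) extends continuously to $\mathcal L$ with $r=\frac12$. Its vacuum expectation value is

$$\exp\Big(-\frac14\Big(2v\|f\|^2+\frac{\|g\|^2}{2v}+\|B_ng\|^2\Big)\Big),$$

which is (5.1).

For fixed $n$, the complex span of the one-particle vectors in (5.4) is dense. Indeed, the vectors with $g=0$ give the first summand, and the range of $B_n$ then gives the second. Thus $\Omega$ is cyclic for $W_n$.

By uniqueness of the GNS representation, $W_n$ is unitarily equivalent to $W_\rho$ with $\rho$ given by (5.3). It is therefore a factor representation, and (2.2) and (4.1) supply the operators $H_n(\chi)$, $V_n$ and $S_{n,\kappa}$.

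These operators annihilate the cyclic vector $\Omega$, so they are determined by their action on the fields. It follows that $V_n$ generates the external translations along $n$, and that

$$U(a,\Lambda)H_n(\chi)U(a,\Lambda)^{-1}=H_{\Lambda n}\big(\chi(\cdot-\Lambda n\cdot a)\big).$$

The same law holds for $S_{n,\kappa}$, with $\kappa$ in place of $\chi$. ∎

In this theory $\phi$ is Lorentz invariant white noise:

$$\langle\Omega,\phi(X)\phi(Y)\Omega\rangle=v\,\delta^4(X-Y).$$

The spectral projectors of $\phi(f)$ are history propositions that refer to no foliation.

## 6 Conclusions

We have shown that the existence of the time-averaged energies, for all measurable smearing functions, selects the Fock representation among the continuous irreducible representations of the history algebra. The vacuum, its Gaussian form, the tensor product structure and the positivity of the energy all follow. Among factor representations the only freedom is an occupation density, and the action operator requires this density to be constant in time.

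For the relativistic field, the covariant scheme proposed in [3] can be realised exactly when the mass is positive, and the commutator left open there can be taken to vanish. The price is that the energy is unbounded below and each canonical pair is reducible. Within our hypotheses, a theory with positive energy cannot keep a single foliation-independent field in a factor representation. The constructions of [5] and [11,12] avoid this conclusion by changing the field and by enlarging the algebra, respectively.

Three questions remain. For fields, our classification uses unbounded as well as bounded smearing functions, and we have not decided whether bounded ones suffice when $m>0$. Theorem 3 fixes each pair $(\phi,\pi_n)$, but it does not say that the mixed commutator is unique. Finally, we have not constructed a decoherence functional for the covariant field.
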